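# A short proof of the Kieburg–Kuijlaars–Stivigny formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg, Kuijlaars and Stivigny found the joint density of the squared singular values of a fixed matrix multiplied by a truncated Haar unitary matrix. We give a short, self-contained proof that treats all truncation sizes at once and yields the normalizing constant. Its main step is that a matrix which is both triangular and symmetric is diagonal.

## 1. The theorem and its earlier proofs

Write $\Delta(x)=\prod_{j<k}(x_j-x_k)$ and $u_+=\max(u,0)$, with the convention $u_+^0=\mathbf 1_{u>0}$.

**Theorem** ([KKS, Theorem 2.1], with the constant made explicit). *Let $1\le n\le l\le m$ and $\nu\ge0$ be integers. Put $N=n+\nu$ and $r=m-N$, and assume $r\ge1$. Let $T$ be an $N\times l$ truncation of a Haar distributed $m\times m$ unitary matrix $U$. Let $X$ be a fixed $l\times n$ matrix with distinct nonzero squared singular values $x_1,\dots,x_n$. Then the squared singular values $y_1,\dots,y_n$ of $TX$, listed in uniformly random order, have the density*

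$$
p(y)=\frac{\kappa}{n!}\,\prod_{j=1}^n x_j^{\,n-m}\prod_{j=1}^n y_j^{\nu}\;
\det\big[(x_k-y_j)_+^{\,r-1}\big]_{j,k=1}^n\;\frac{\Delta(y)}{\Delta(x)} \tag{1}
$$

*on $[0,\infty)^n$, where*

$$
\kappa=\prod_{k=1}^n\frac{(m-k)!}{(N-k)!\,(r-1)!}.
$$

### Earlier proofs

*Matrix integrals.* There are two proofs in [KKS]. The first needs $m\ge 2n+\nu$. The second covers all cases. It uses a Fourier representation of a matrix delta function, a contour shift in matrix space, several matrix Jacobians, and two applications of the Harish-Chandra–Itzykson–Zuber integral.

*Removing one row at a time.* The simplest earlier argument that I know is due to Kuijlaars [Ku]. It starts from Baryshnikov's density for the eigenvalues of a corank-one corner [Ba], which is proved with a secular equation, interlacing and a Jacobian computation (see [FZ, §2.1]). A confluent limit then produces the multiple eigenvalue $0$, and the interlacing condition is rewritten as a determinant. Finally the $r$ one-row kernels are composed by Andréief's identity and Mellin convolution. Kuijlaars states the conclusion for random $X$, but the same iteration gives (1).

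*Spherical functions.* Kieburg and Kösters [KK] and Kieburg [Ki] treat more general products using the Gelfand–Naimark integral and the uniqueness or inversion of the spherical transform. The functional equation of the polynomial spherical functions [Ma, Ch. VII] also determines the law of $y$, as used in [GM, BGS, Ah]. On this basis Ahn and Strahov [AS] obtain the case $r=1$, with its real and quaternionic analogues, by degenerating Macdonald processes.

### What is new

The contribution is a direct proof of (1) for all $r$ from elementary facts. It needs no eigenvalue Jacobian, interlacing, confluent limit or iteration over the removed rows. It quotes no eigenvalue density, group integral, inversion theorem or result of representation theory.

Beyond linear algebra and the invariance of Haar and Gaussian measures, the inputs are:

- Cauchy's determinant;
- the beta law for the projection of a random unit vector;
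- the Weierstrass approximation theorem.

The first two are already used in the proof of Baryshnikov's formula in [FZ], which is only the starting point of the row-by-row argument.

The statements of our two lemmas are known, and we prove both in full. Lemma 1 is a Bartlett-type decomposition; see [Re], and [Do] for the same geometric argument in the real case. Lemma 2 is a form of the functional equation mentioned above. Its proof borrows triangularity and a Gaussian generating function from the elementary theory of zonal polynomials of Saw [Sa] and Takemura [Ta]. Combining triangularity with symmetry is also a familiar device from [Ma, Ch. VI].

## 2. Notation

A *partition* is an integer vector $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$. Put $|\lambda|=\sum_k\lambda_k$ and $x^\lambda=\prod_k x_k^{\lambda_k}$. Monomials and partitions are ordered lexicographically. With $e_k$ the elementary symmetric polynomials, define

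$$
s_\lambda(x)=\frac{\det[x_j^{\lambda_k+n-k}]_{j,k=1}^n}{\Delta(x)},
\qquad
P_\lambda=e_1^{\lambda_1-\lambda_2}e_2^{\lambda_2-\lambda_3}\cdots e_n^{\lambda_n}.
$$

Both are symmetric polynomials, homogeneous of degree $|\lambda|$, with leading term $x^\lambda$. We need only two facts about the Schur polynomials $s_\lambda$.

**(A)** A homogeneous symmetric polynomial of the form $c\,x^\lambda+(\text{lower monomials})$ equals $c\,s_\lambda$ plus a linear combination of the $s_\mu$ with $\mu<\lambda$ and $|\mu|=|\lambda|$. The same holds with $P$ in place of $s$. To see this, subtract leading terms repeatedly. In particular, the $s_\lambda$ form a basis of the symmetric polynomials.

**(B)** If all $|z_iy_j|<1$, then

$$
\prod_{i,j=1}^n\frac1{1-z_iy_j}
=\frac{\det[(1-z_iy_j)^{-1}]}{\Delta(z)\Delta(y)}
=\sum_\lambda s_\lambda(z)s_\lambda(y).
$$

The first equality is Cauchy's determinant. The second is the Cauchy–Binet formula applied to $(1-z_iy_j)^{-1}=\sum_{a\ge0}z_i^ay_j^a$.

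## 3. The proof

By permutation invariance of Haar measure, we may take $T$ to be the upper left block of $U$. In a singular value decomposition of $X$, the left unitary factor can be absorbed into $U$, and the right one does not affect $y$. So we may assume

$$
l=n,\qquad X=\operatorname{diag}(\sqrt{x_1},\dots,\sqrt{x_n}).
$$

The law of $T$ is invariant under right multiplication by $n\times n$ unitary matrices.

Let $v_1,\dots,v_n$ be the columns of $T$, and let $d_k$ be the squared distance from $v_k$ to the span of $v_1,\dots,v_{k-1}$. Thus $d_1\cdots d_k$ is the Gram determinant of $v_1,\dots,v_k$. Put

$$
w(t)=t^\nu(1-t)^{r-1}\,\mathbf 1_{0<t<1}.
$$

**Lemma 1.** *The vector $d=(d_1,\dots,d_n)$ has density $\kappa\prod_{k=1}^n t_k^{\,n-k}w(t_k)$.*

*Proof.* Let $u_1,\dots,u_m$ be the columns of $U$, so that $v_k$ is the projection of $u_k$ onto $H=\mathbb C^N\subset\mathbb C^m$. Condition on $u_1,\dots,u_{k-1}$. Then $u_k$ is uniform on the unit sphere of their orthogonal complement $F$, which has dimension $m-k+1$.

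A vector in $H$ is orthogonal to $u_j$ exactly when it is orthogonal to $v_j$. So $H\cap F$ is the orthogonal complement of $v_1,\dots,v_{k-1}$ in $H$, and $d_k$ is the squared length of the projection of $u_k$ onto $H\cap F$. Inductively $d_1,\dots,d_{k-1}>0$ almost surely, so $H\cap F$ has dimension $N-k+1$ and codimension $r$ in $F$.

The squared length of the projection of a uniform unit vector of $\mathbb C^{a+r}$ onto $\mathbb C^a$ has law $\mathrm{Beta}(a,r)$. Hence $d_k$ is independent of $d_1,\dots,d_{k-1}$ and has law $\mathrm{Beta}(N-k+1,r)$. Multiply these densities. $\square$

**Lemma 2.** *For every partition $\lambda$ and every $x\in[0,\infty)^n$,*

$$
\mathbb E\,s_\lambda(y)=\mathbb E[d^\lambda]\;s_\lambda(x).
$$

*Proof.* **Triangularity.** Let $T_I$ consist of the columns of $T$ indexed by $I$. Since $e_k(y)$ is the sum of the principal $k\times k$ minors of $XT^*TX$,

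$$
e_k(y)=\sum_{|I|=k}\det(T_I^*T_I)\prod_{i\in I}x_i
=(d_1x_1)\cdots(d_kx_k)+(\text{lower monomials in }x).
$$

Multiplying these gives $P_\mu(y)=d^\mu x^\mu+(\text{lower monomials})$. By (A), $s_\lambda$ is $P_\lambda$ plus a combination of the $P_\mu$ with $\mu<\lambda$ and $|\mu|=|\lambda|$. So $s_\lambda(y)$ is a homogeneous polynomial in $x$ of the form $d^\lambda x^\lambda+(\text{lower monomials})$, with bounded random coefficients.

Its expectation is symmetric in $x$, because permuting the columns of $T$ preserves the law of $T$. By (A) again, there are constants $c_{\lambda\mu}$ with

$$
\mathbb E\,s_\lambda(y)=\sum_{|\mu|=|\lambda|}c_{\lambda\mu}s_\mu(x),
\qquad c_{\lambda\lambda}=\mathbb E[d^\lambda],
\qquad c_{\lambda\mu}=0\ \text{ for }\mu>\lambda. \tag{2}
$$

**Symmetry.** Let $G$ be an $n\times N$ matrix of independent standard complex Gaussians, independent of $T$, with rows $g_i$. Put $M=GT$, an $n\times n$ matrix. For $z\in[0,\infty)^n$ let

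$$
Q(z,x)=\sum_{i,j=1}^n z_ix_j|M_{ij}|^2=\sum_{i=1}^n z_i\|g_iTX\|^2 .
$$

Condition on $T$ and diagonalize $TX(TX)^*$, whose eigenvalues are $y_1,\dots,y_n$ and $\nu$ zeros. This shows that $Q$ is conditionally distributed as $\sum_{i,j}z_iy_j|\xi_{ij}|^2$, with independent standard complex Gaussians $\xi_{ij}$. Each $|\xi_{ij}|^2$ is exponential with mean one. So for small $|\tau|$, by (B),

$$
\mathbb E[e^{\tau Q}\mid T]=\prod_{i,j}\frac1{1-\tau z_iy_j}
=\sum_\lambda\tau^{|\lambda|}s_\lambda(z)s_\lambda(y).
$$

Compare coefficients of $\tau^q$, and then average over $T$ using (2):

$$
\frac1{q!}\,\mathbb E\big[Q(z,x)^q\big]=\sum_{|\lambda|=|\mu|=q}c_{\lambda\mu}\,s_\lambda(z)\,s_\mu(x). \tag{3}
$$

The law of $M=GT$ is invariant under unitary multiplication on the left (because of $G$) and on the right (because of $T$). So $M$ has the law of $V\Sigma W$, where $\Sigma$ is the diagonal matrix of its singular values, $V$ and $W$ are Haar unitary, and the three factors are independent. The adjoint $W^*\Sigma V^*$ has the same law. Hence $M^*$ has the law of $M$.

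Replacing $M$ by $M^*$ turns $Q(z,x)$ into $Q(x,z)$. So (3) is unchanged when $x$ and $z$ are exchanged, and therefore $c_{\lambda\mu}=c_{\mu\lambda}$. The matrix $(c_{\lambda\mu})$ is triangular and symmetric, so it is diagonal. $\square$

*Proof of the Theorem.* Fix $\lambda$ and put $a_k=\lambda_k+n-k$. By the two lemmas,

$$
\begin{aligned}
\mathbb E\,s_\lambda(y)
&=\kappa\,\frac{\det[x_j^{a_k}]}{\Delta(x)}\prod_{k=1}^n\int_0^1t^{a_k}w(t)\,dt\\
&=\frac{\kappa}{\Delta(x)}\det\Big[\int_0^1(x_jt)^{a_k}w(t)\,dt\Big]_{j,k=1}^n\\
&=\frac{\kappa}{\Delta(x)}\int_{[0,\infty)^n}\det[\eta_j^{a_k}]\,\prod_{j=1}^n\frac{w(\eta_j/x_j)}{x_j}\,d\eta .
\end{aligned}
$$

In the last line we substituted $\eta_j=x_jt$ in row $j$ and used linearity of the determinant in each row. Now $\det[\eta_j^{a_k}]=s_\lambda(\eta)\Delta(\eta)$ is antisymmetric. Averaging the integrand over permutations of $\eta$ therefore gives

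$$
\mathbb E\,s_\lambda(y)=\int_{[0,\infty)^n}s_\lambda(\eta)\;
\frac{\kappa}{n!}\,\frac{\Delta(\eta)}{\Delta(x)}\,
\det\Big[\frac{w(\eta_j/x_k)}{x_k}\Big]_{j,k=1}^n\,d\eta .
$$

For $\eta_j>0$ we have $w(\eta_j/x_k)/x_k=x_k^{\,n-m}\,\eta_j^\nu\,(x_k-\eta_j)_+^{r-1}$, because $\nu+r=m-n$. So the right side is $\int s_\lambda(\eta)\,p(\eta)\,d\eta$, with $p$ as in (1).

The law of $y$ and the finite signed measure $p(\eta)\,d\eta$ are both permutation invariant. Both are supported in $[0,\max_k x_k]^n$, the former because $\|T\|\le1$. They agree on every $s_\lambda$, hence by (A) on all symmetric polynomials, and hence by permutation invariance on all polynomials. By the Weierstrass approximation theorem they are equal. $\blacksquare$

## References

[Ah] A. Ahn, *Fluctuations of β-Jacobi product processes*, arXiv:1910.00743.

[AS] A. Ahn and E. Strahov, *Product matrix processes with symplectic and orthogonal invariance via symmetric functions*, arXiv:2007.11979.

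[Ba] Yu. Baryshnikov, *GUEs and queues*, Probab. Theory Related Fields 119 (2001), 256–274.

[BGS] A. Borodin, V. Gorin and E. Strahov, *Product matrix processes as limits of random plane partitions*, arXiv:1806.10855.

[Do] Q. Dong, *Lyapunov exponents for products of truncated orthogonal matrices*, arXiv:2505.04928.

[FZ] P. J. Forrester and J. Zhang, *Co-rank 1 projections and the randomised Horn problem*, arXiv:1905.05314.

[GM] V. Gorin and A. W. Marcus, *Crystallization of random matrix orbits*, Int. Math. Res. Not. (2020).

[Ki] M. Kieburg, *Products of complex rectangular and Hermitian random matrices*, arXiv:1908.09408.

[KK] M. Kieburg and H. Kösters, *Products of random matrices from polynomial ensembles*, arXiv:1601.03724.

[KKS] M. Kieburg, A. B. J. Kuijlaars and D. Stivigny, *Singular value statistics of matrix products with truncated unitary matrices*, Int. Math. Res. Not. (2016); arXiv:1501.03910.

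[Ku] A. B. J. Kuijlaars, *Transformations of polynomial ensembles*, arXiv:1501.05506.

[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[Re] N. K. Reddy, *Equality of Lyapunov and stability exponents for products of isotropic random matrices*, arXiv:1601.02888.

[Sa] J. G. Saw, *Zonal polynomials: an alternative approach*, J. Multivariate Anal. 7 (1977), 461–467.

[Ta] A. Takemura, *Zonal Polynomials*, IMS Lecture Notes–Monograph Series 4, 1984.
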